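\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,esint,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\sP}{\mathsf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pf}{\noindent{\bf Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}
\title{On uniqueness of heat flow of harmonic maps\\ into arbitrary compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
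We prove that weak solutions of the heat flow of harmonic maps into an arbitrary closed Riemannian manifold are smooth and unique, provided that their mean oscillation in the space variable is small. No energy inequality, monotonicity formula or smallness of a derivative is assumed. This removes from the uniqueness theorem of Huang and Wang both the homogeneity of the target and the Morrey condition on the time derivative, and it weakens the Morrey condition on the gradient to a condition of order zero. As a byproduct, weakly harmonic maps with small BMO seminorm are smooth for every closed target.
\end{abstract}

\section{Introduction}

Weak solutions of the heat flow of harmonic maps are in general neither smooth nor determined by their data. We show that both defects disappear, for every compact target, once the solutions have small mean oscillation in space.

Let $(M,g)$ be a Riemannian manifold of dimension $n\ge2$. We assume that it is either compact, with or without boundary, or complete without boundary and of bounded geometry (the injectivity radius is positive, and the curvature and each of its covariant derivatives are bounded). Let $N\subset\R^\ell$ be a smooth compact submanifold without boundary, with second fundamental form $A$. We consider
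\begin{equation}\label{flow}
\begin{cases}
\partial_tu-\Delta_gu=A(u)(\nabla u,\nabla u)&\text{in }M\times(0,T),\\
u=u_0&\text{on }(M\times\{0\})\cup(\partial M\times(0,T)).
\end{cases}
\end{equation}
We write $u\in H^1(M\times[0,T],N)$ if $u$ takes values in $N$ and $\nabla u,\partial_tu\in L^2$. Such a map is a weak solution if it satisfies the equation in distributions and attains the data as traces.

Global weak solutions were constructed by Struwe \cite{St85} for $n=2$, and by Chen--Struwe \cite{CS} and Chen--Lin \cite{CL} for $n\ge3$. When $n=2$, Freire \cite{Fr} proved uniqueness among solutions of nonincreasing energy; see also L.~Wang \cite{LW}. In higher dimensions Coron \cite{Co} found examples of nonuniqueness. Struwe \cite{St96} then asked whether uniqueness is restored by the monotonicity formula, which for $M=\R^n$ reads
\begin{equation}\label{mono}
\rho\mapsto\rho^{2-n}\int_{\R^n}|\nabla u|^2(x,\bar t-\rho^2)\,e^{-|x-\bar x|^2/4\rho^2}\,dx
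\quad\text{is nondecreasing on }(0,\sqrt{\bar t}\,]
\end{equation}
for all $(\bar x,\bar t)\in\R^n\times(0,T)$. For singular data the answer is negative; see Germain--Rupflin \cite{GR}, Germain--Ghoul--Miura \cite{GGM} and X.~Li \cite{Li}.

In the positive direction, Huang--Wang \cite{HW} proved uniqueness when $N$ is a sphere or a compact homogeneous manifold and, for some $1<p\le2$, both solutions satisfy
\begin{equation}\label{HWcond}
r^{p-n-2}\int_{P_r(x,t)}\big(|\nabla u|^p+r^p|\partial_tu|^p\big)\le\epsilon^p
\end{equation}
on all small interior cylinders $P_r(x,t)=B_r(x)\times(t-r^2,t]$. They asked whether this result, and the regularity theorem behind it, hold for a general $N$ \cite[Remarks 1.2 and 2.2]{HW}. Moser \cite{Mo15} established partial regularity of suitable solutions for general targets, extending the work of Chen--Li--Lin \cite{CLL} and Feldman \cite{Fe} on spheres. For weakly harmonic maps into a general $N$, the regularity theorems of Bethuel \cite{Be} and Rivi\`ere--Struwe \cite{RS} require smallness of the Morrey norm of $\nabla u$ with $p=2$. Smallness of the BMO seminorm is known to suffice for spheres, see Moser \cite{Mo03}, and for homogeneous targets, by Appolloni--Sharp \cite{AS}.

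We measure a solution by its spatial mean oscillation, averaged in time. Let $u_{B}(s)$ be the mean of $u(\cdot,s)$ over a ball $B$, and put
$$
[u]_R=\sup\fint_{P_r(x,t)}\big|u(y,s)-u_{B_r(x)}(s)\big|\,dy\,ds,
\qquad
\|\nabla u\|_{M^{p,p}_R}^p=\sup\,r^{p-n-2}\int_{P_r(x,t)}|\nabla u|^p .
$$
Both suprema are over $(x,t)\in M\times(0,T)$ and $0<r<\min\{R,d(x,\partial M),\sqrt t\}$. Our main theorem is the following.

\begin{theorem}\label{main}
For $n\ge2$ and any compact $N\subset\R^\ell$ without boundary, there is $\epsilon_0=\epsilon_0(n,N)>0$ with the following property. Suppose that\\
(i) $u_1,u_2\in H^1(M\times[0,T],N)$ are weak solutions of \eqref{flow} with the same data $u_0$; and\\
(ii) $\max_{i=1,2}[u_i]_{R_0}\le\epsilon_0$ for some $R_0>0$.\\
Then $u_1,u_2$ are smooth in $(M\setminus\partial M)\times(0,T)$, and $u_1\equiv u_2$.
\end{theorem}

The proof has two parts.

(i) The first is an $\epsilon$-regularity theorem, Theorem \ref{reg}, which uses neither conservation laws nor a Coulomb gauge. We smooth $u$ by iterated centers of mass, and follow the amount by which the smoothed map fails to solve the equation. This defect is small in $L^1$ at the finest scale. The curvature of $N$ can increase it from one scale to the next, but the increase is quadratic in the distance of the smoothed map from a geodesic. That distance arises only when the defect varies in direction, and then averaging produces cancellation. We show that the cancellation dominates.

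(ii) The second is the passage from a gradient estimate to uniqueness through the Hardy and Gronwall inequalities. This part is taken from \cite{HW}; see also \cite{LW}.

\medskip
The first consequence answers the question of \cite{HW}, for all exponents and with no condition on $\partial_tu$ beyond $\partial_tu\in L^2$.

\begin{corollary}\label{morrey}
There is $\epsilon_1=\epsilon_1(n,N)>0$ such that Theorem \ref{main} holds with (ii) replaced by $\max_i\|\nabla u_i\|_{M^{p,p}_{R_0}}\le\epsilon_1$, for any one $p\in[1,2]$.
\end{corollary}

The second says that \eqref{mono} alone gives uniqueness for data of small renormalized energy.

\begin{corollary}\label{struwe}
There is $\epsilon_2=\epsilon_2(n,N)>0$ with the following property. Let $M=\R^n$, and suppose that $r^{2-n}\int_{B_r(x)}|\nabla u_0|^2\le\epsilon_2^2$ for all $x$ and all $r\le R$. Then any two weak solutions of \eqref{flow} that satisfy \eqref{mono} coincide for $0\le t\le\frac12\min\{T,R^2\}$.
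\end{corollary}

\begin{remark}{\rm
i) Every map satisfies $[u]_R\le\operatorname{diam}N$. By the examples above, smallness in (ii) cannot be replaced by boundedness. We do not determine the best $\epsilon_0$.\\
ii) The theorem of \cite{HW} is stated for all complete $M$, and its proof is written for the Euclidean metric. For noncompact $M$ we assume bounded geometry in order to make the local estimates uniform.}
\end{remark}

In \S2 we prove the $\epsilon$-regularity theorem. In \S3 we prove Theorem \ref{main} and its corollaries. The appendix, \S4, treats weakly harmonic maps.

\section{$\epsilon$-regularity Theorem}

In this section $M$ is complete and has no boundary. The metric is scaled so that the injectivity radius is at least $10$, and the curvature and its first ten covariant derivatives are bounded by $1$. We write $L=\partial_t-\Delta_g$, and $L_0$ for the Euclidean heat operator. The set $\Omega\subset M\times\R$ is open, and $u:\Omega\to N$ satisfies
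\begin{equation}\label{eq}
\nabla u\in L^2_{\rm loc}(\Omega),\qquad Lu=A(u)(\nabla u,\nabla u)\quad\text{in distributions}.
\end{equation}
We extend $u$ outside $\Omega$ by a point of $N$. Constants $C$ depend only on $n$ and $N$, and subscripts indicate further dependence.

\begin{theorem}\label{reg}
There is $\epsilon_0=\epsilon_0(n,N)>0$ with the following property. Let $0<\epsilon\le\epsilon_0$ and $0<R\le1$. Assume \eqref{eq} and one of the conditions\\
(a) $\fint_P|u-u_P|\le\epsilon$ for all $P=P_r(x,t)\Subset\Omega$ with $r\le R$, where $u_P=\fint_Pu$;\\
(b) $\partial_tu\in L^2_{\rm loc}(\Omega)$, and $\fint_P|u-u_{B_r(x)}(s)|\le\epsilon$ for the same cylinders.\\
Then $u\in C^\infty(\Omega,N)$, and
\begin{equation}\label{grad}
|\nabla u|(z)\le C\epsilon/r\qquad\text{if }P_r(z)\Subset\Omega,\ r\le R.
\end{equation}
\end{theorem}

Let $\varrho((x,t),(y,s))=\max\{d(x,y),|t-s|^{1/2}\}$, and let $Q_r(z)$ be the open $\varrho$-ball about $z=(x,t)$. Put $r_j=2^{-j}$ and
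$$
\omega(z,r)=\Big(\fint_{Q_r(z)}|u-u_{Q_r(z)}|^2\Big)^{1/2},\qquad
\sigma(z,r)=\fint_{Q_r(z)}|u-u_{B_r(x)}(s)|,\qquad
\omega_j(z)=\omega(z,400r_j).
$$
If $Q_r(z)\Subset\Omega$ and $r\le1$, then
\begin{equation}\label{poin}
\omega(z,r)^2\le Ce,\qquad e=r^2\fint_{Q_r(z)}|\nabla u|^2 .
\end{equation}
Indeed, by \eqref{eq} a smoothly weighted spatial mean of $u$ varies in time by at most $C\min\{1,e^{1/2}+e\}\le Ce^{1/2}$, and the Poincar\'e inequality applies on each time slice.

We need two elementary lemmas. The first is a mean value formula obtained by Kuptsov's method of descent; see \cite{GL}.

\begin{lemma}\label{kernel}
There are nonnegative functions $\phi\in C^{2n+2}(\R^{n+1})$ and $\kappa\in L^1(\R^{n+1})$, radial in $x$ and supported in $Q_{1/2}(0)$, such that $\int\phi=1$,
\begin{equation}\label{mv}
w-\phi*w=\kappa*L_0w\qquad\text{for all }w\in C^2,
\end{equation}
and, for all $z,z'$ and $0<\theta<1$,
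\begin{equation}\label{edge}
\phi(z)\le C\big(\theta+\varrho(z,z')\big)^{2n+2}+C_\theta\,\phi(z').
\end{equation}
\end{lemma}
\pf Let $\Gamma(x,y,t)$ be the heat kernel of $\R^n\times\R^m$, and let $c=(4\pi)^{-(n+m)/2}$. Then $\{\Gamma>c\}=\{0<t<1,\ |y|^2<\rho\}$, where $\rho=2(n+m)t\log\frac1t-|x|^2$. The heat operator maps $(\Gamma-c)_+$ to the Dirac mass at the origin minus the measure $|\nabla\Gamma|^2\delta(\Gamma-c)$. Integrating in $y$, we find that $\kappa=\int(\Gamma-c)_+\,dy$ satisfies \eqref{mv} with
$$\phi=c'\log\tfrac1t\ \rho_+^{m/2-1}\,\one_{\{0<t<1\}},\qquad c'>0 .$$
Taking $w=1$ gives $\int\phi=1$. Since $\rho\le C\sqrt t$, for large $m$ the function $\phi$ is of class $C^{2n+2}$, and its derivatives up to that order vanish on $Z=\{\phi=0\}$. A parabolic dilation puts the supports in $Q_{1/2}(0)$. If $\varrho(z',Z)\le\theta$, then \eqref{edge} follows from Taylor's formula. Otherwise $\phi(z')\ge c_\theta>0$ by compactness. \qed

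Let $\phi_j(x,t)=r_j^{-n-2}\phi(x/r_j,t/r_j^2)$, define $\kappa_j$ in the same way, and set
$$S_jw(x,t)=\int_{T_xM\times\R}\phi_j(h,s)\,w(\exp_xh,t-s)\,dh\,ds .$$
These operators have the following properties.

\smallskip
(S1) $S_j1=1$, and $S_j$ preserves the class of functions of $t$ alone. By the invariance of the Liouville measure, the adjoint $S_j^*$ is given by the same formula with $t+s$ in place of $t-s$. Hence $S_j$ and $S_j^*$ are contractions of every $L^q$.

(S2) If $\eta\ge0$, then ${\rm Lip}_\varrho\,(S_j^*\eta)^{1/3}\le(1+Cr_j^2)\,{\rm Lip}_\varrho\,\eta^{1/3}$. To see this, identify nearby tangent spaces by parallel transport. Then $d(\exp_xh,\exp_{x'}h)\le(1+C|h|^2)d(x,x')$, and Minkowski's inequality in $L^3(\phi_j)$ applies.

(S3) Let $r_k$ be small. Take normal coordinates and dilate them parabolically by $1/r_k$. On $Q_{1000}$ the metric is then $O(r_k^2)$-close in $C^6$ to the Euclidean one. So the coefficients of $L-L_0$ are $O(r_k^2)$ in $C^2$, and for $k\le j\le k+l$ the kernel of $S_j$ is $C_lr_k^2$-close in $C^2$ to that of the convolution with $\phi_j$.

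\smallskip
The limit $H_k=\lim_{K\to\infty}S_k\cdots S_Ku$ exists in $L^1_{\rm loc}$. This is clear for Lipschitz functions, and follows in general from (S1). We have $H_k=S_kH_{k+1}$, and $H_k(z)$ is an average of $u$ over $Q_{r_k}(z)$ with density at most $Cr_k^{-n-2}$. In particular $H_k\to u$ a.e.

For nearby $p,q\in N$ let $\log_p=\exp_p^{-1}$, and let $\sP_q^p:T_qN\to T_pN$ be the parallel transport along the short geodesic. We omit its indices when they are clear. Given a unit vector $E$, we write $X^\perp=X-\langle X,E\rangle E$.

\begin{lemma}\label{geom}
Let $E\in T_pN$ be a unit vector, $X=\log_pp'$ and $Y=\log_pq$. Suppose that $|X|,|Y|\le b$ with $b$ small, and $|X^\perp|,|Y^\perp|\le\beta$. Then $e=Y-X-\sP_{p'}^p\log_{p'}q$ satisfies
\begin{equation}\label{err}
|e|\le Cb^2\beta,\qquad|\langle e,E\rangle|\le Cb\beta^2 .
\end{equation}
Moreover $|\sP_{p'}^p\sP_q^{p'}-\sP_q^p|\le Cb\beta$.
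\end{lemma}
\pf The vector $e$ is a smooth function of $(X,Y)$. It vanishes to third order at the origin, because the Christoffel symbols of normal coordinates vanish there. So $|De|\le Cb^2$ and $|D^2e|\le Cb$. It also vanishes on the plane $V=\{X^\perp=Y^\perp=0\}$, where $p,p',q$ lie on one geodesic. This gives the first bound.

Next, $|Y-X-e|^2=d(p',q)^2$. Differentiate this identity at $(aE,a'E)\in V$ in a direction orthogonal to $V$. The derivative of the right side is zero, by the Gauss lemma and the first variation formula. The derivative of the left side is $-2(a'-a)D\langle e,E\rangle$. Thus $D\langle e,E\rangle=0$ on $V$, and Taylor's formula gives the second bound.

Finally, $\sP_{p'}^p\sP_q^{p'}\sP_p^q-{\rm id}$ is smooth, vanishes on $V$, and vanishes to second order at the origin. \qed

Theorem \ref{reg} rests on the next lemma, in which no smallness of $u$ is assumed.

\begin{lemma}\label{key}
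There is $\delta_0=\delta_0(n,N)>0$ such that, if $r_{k_0}\le\delta_0$ and $Q_{500r_{k_0}}(z_0)\Subset\Omega$, then
$$r_{k_0}^2|LH_{k_0}|(z_0)+|H_{k_0+1}-H_{k_0}|(z_0)\le C\mathcal E,$$
where
\begin{equation}\label{E}
\mathcal E=\omega_{k_0}(z_0)^2+r_{k_0}^2+\sum_{j\ge k_0}4^{j-k_0}\fint_{Q_{4r_{k_0}}(z_0)}\one_{\{\omega_j>\delta_0\}} .
\end{equation}
\end{lemma}
\pf We will choose, in this order, a small $\delta_1$, an integer $J\ge8$, a number $\Lambda\ge1$, and a small $\delta=\delta_0$. Until $J$ and $\Lambda$ are fixed in Step 4, constants $C$ do not depend on $J,\Lambda,\delta$, and constants $C_J$ do not depend on $\Lambda,\delta$. Let $K$ be a large integer, on which no constant depends. All indices lie between $k_0$ and $K$, and all pointwise choices are made Borel measurably.

\step{Step 1. Iterated centers of mass.} Put
$$h_j=S_j\cdots S_Ku,\qquad V_j=S_j\cdots S_K|u|^2-|h_j|^2 .$$
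Call $(j,z)$ {\it admissible} if $j<K$ and $\omega(z,200r_j)\le\delta_1$. We define maps $v_j$ into $N$ by downward induction. If $(j,z)$ is not admissible, $v_j(z)$ is a point of $N$ nearest to $h_j(z)$. If it is admissible, $v_j(z)$ is the center of mass \cite{Ka} of $v_{j+1}$. This is the unique point $p$, in a small convex ball containing $v_{j+1}(Q_{r_j}(z))$, such that
\begin{equation}\label{bary}
S_j(\log_pv_{j+1})(z)=0 .
\end{equation}
We show that this is well defined and that
\begin{equation}\label{close}
|v_j-h_j|\le CV_j .
\end{equation}
The argument is a discrete form of the BMO estimate for quadratic backward stochastic equations, cf.\ \cite{Te}.

For $p,q\in N$, the component of $q-p$ normal at $p$ is $O(|q-p|^2)$. For nearby points, also $\log_pq=q-p+O(|q-p|^2)$. Hence the Euclidean mean of a probability measure on $N$ with variance $V$ lies within $CV$ of $N$. If the support is small, it also lies within $C_1V$ of the center of mass. Let $\psi(s)=s+4C_1s^2$ and $e_j=v_j-h_j$. Choose $C_0\ge4C_1$ so that $\psi(|e_j|)\le C_0V_j$ at all nonadmissible pairs.

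Suppose that this inequality holds everywhere at level $j+1$, and let $(j,z)$ be admissible. Then $v_{j+1}$ maps $Q_{100r_j}(z)$ into a ball of radius $C\omega(z,200r_j)$, so $v_j(z)$ is defined if $\delta_1$ is small. With $\Var w=S_j|w|^2-|S_jw|^2$, we have $|e_j|\le|S_je_{j+1}|+C_1\Var v_{j+1}$ at $z$. For small $\delta_1$ we have $\psi'\le2$ in the relevant range. Therefore
\begin{align*}
\psi(|e_j|)&\le S_j\psi(|e_{j+1}|)-4C_1\Var e_{j+1}+2C_1\Var v_{j+1}\\
&\le C_0S_jV_{j+1}+4C_1\Var h_{j+1}\le C_0V_j,
\end{align*}
because $V_j=S_jV_{j+1}+\Var h_{j+1}$. This proves \eqref{close}.

\step{Step 2. The functional.} Let $(j,z)$ be admissible. Consider $X=\log_{v_j(z)}v_{j+1}$ on $Q_{100r_j}(z)$. It takes values in the fixed space $T_{v_j(z)}N$. For unit vectors $E$ of that space, define
$$F_j(z)=r_j^2(LS_jX)(z),\qquad b_j(z)=r_j+\sup|X|,\qquad\beta_j(z,E)=r_j+\sup|X^\perp|,$$
$$\cB_j(z)=\max_{|E|=1}\big\{\langle F_j(z),E\rangle-\Lambda b_j(z)\beta_j(z,E)^2\big\}.$$
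Here $F_j$ is the defect in the equation at scale $r_j$, and $\beta_j$ measures the distance from a geodesic, in the spirit of Jones \cite{Jo}. Let $E_j(z)$ be a maximizer, and abbreviate $\beta_j=\beta_j(\cdot,E_j)$. For $j<K-1$ put
$$\cP_j=b_j\beta_j^2,\qquad\gamma_j(z)=S_j\big[\dist(\sP F_{j+1},\R_+E_j(z))\big](z),\qquad D_j=\gamma_j+b_j^2\beta_j,$$
where $\sP$ is the transport from $v_{j+1}(\cdot)$ to $v_j(z)$. At nonadmissible pairs we set $F_j,b_j,\beta_j,\cB_j,\cP_j,\gamma_j,D_j$ equal to zero. Then
\begin{equation}\label{basic}
|F_j|+b_j+D_j\le C(\omega_j+r_j),\qquad|F_j|-\Lambda b_j^3\le\cB_j\le|F_j| .
\end{equation}
The function $\beta_j(z,\cdot)$ is $b_j(z)$-Lipschitz on the unit sphere. So the maximality of $E_j$ gives
\begin{equation}\label{opt}
|F_j-\langle F_j,E_j\rangle E_j|\le2\Lambda b_j^2\beta_j .
\end{equation}

\step{Step 3. Linearization.} Call $(k,z)$ {\it good} if $\omega_k(z)\le\delta$, and recall that $r_k\le\delta$. Fix a good pair. For small $\delta$, every $(j,z')$ with $j<K$, $k\le j\le k+J+6$ and $z'\in Q_{200r_k}(z)$ is admissible, and $b_j(z')+D_j(z')\le C_J\delta$. We write $\cO$ for any vector that satisfies \eqref{err} with a constant $C_J$.

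\medskip\noindent{\bf Claim 1.} {\it Let $k\le a<I\le k+J+6$ and $Q_{(R+2)r_a}(\zeta)\subset Q_{200r_k}(z)$. Let $p\in N$ and let $E\in T_pN$ be a unit vector. Suppose that $W_I=\log_pv_I$ satisfies $|W_I|\le b$ and $|W_I^\perp|\le\beta$ on $Q_{(R+2)r_a}(\zeta)$, where $r_a\le\beta\le b\le C_J\delta$. In normal coordinates centered at $\zeta$, put $W_j=\phi_j*W_{j+1}$ and $G_j=r_j^2L_0W_j$. Then, on $Q_{(R+2)r_a-2r_j}(\zeta)$,
\begin{equation}\label{lin}
\log_pv_j=W_j+\cO,\qquad\sP_{v_j}^pF_j=G_j+\cO\qquad(a\le j<I),
\end{equation}
and, for every orthogonal projection $\Pi$ of $T_pN$,}
\begin{equation}\label{rev}
4\phi_j*|\Pi G_{j+1}|\le|\Pi G_j|+8\gamma_j+C_Jb^2\beta\qquad(a\le j<I-1).
\end{equation}

We prove \eqref{lin} by downward induction. Apply Lemma \ref{geom} with $p'=v_j(z')$ and $q=v_{j+1}(z'')$. Since $p'$ lies in a convex ball containing the points $q$, we have $|X|\le C_Jb$. Integrate in $z''$ against the kernel of $S_j$ at $z'$. By \eqref{bary}, we get $X=S_j(\log_pv_{j+1}-e)(z')$. Hence $|X^\perp|\le C_J\beta+C_Jb^2|X^\perp|$. So $|X^\perp|\le C_J\beta$, and $e=\cO$. Integrating instead against the kernel of $r_j^2LS_j$, which has integral zero and bounded $L^1$ norm, we get $\sP F_j=r_j^2LS_j(\log_pv_{j+1})+\cO$. By (S3), replacing these two kernels by the Euclidean ones costs $C_Jr_a^2b$. This is $\cO$, since $r_a\le\beta\le b$. Thus \eqref{lin} holds.

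For \eqref{rev}, fix $z'$ and let $\tilde E=\sP E_j(z')\in T_pN$. By \eqref{lin}, (S3) and the last assertion of Lemma \ref{geom}, we can write $G_{j+1}=\mu\tilde E+Y$ with $\mu\ge0$ and $\phi_j*|Y|(z')\le\gamma_j(z')+C_Jb^2\beta$. At $z'$ we then have
$$\phi_j*|\Pi G_{j+1}|\le|\Pi\tilde E|\,\phi_j*\mu+\phi_j*|Y|\le|\Pi\,\phi_j*G_{j+1}|+2\phi_j*|Y| .$$
Since $G_j=4\phi_j*G_{j+1}$, Claim 1 follows.

\medskip
For the rest of Steps 3 and 4, let $k\le K-J-6$, $p=v_k(z)$ and $E=E_k(z)$. Put
$$\cD=\cD_k(z)=\gamma_k(z)+\sum_{l=k}^{k+J+4}\fint_{Q_{100r_k}(z)}D_l,\qquad\hat b=b_k(z)+\cD,\qquad\hat\beta=\beta_k(z)+\cD .$$
Then $\hat\beta\le\hat b\le C_J\delta$. Separating the cases $c\cD\le\beta_k$ and $c\cD>\beta_k$, we see that at $z$
\begin{equation}\label{cubic}
(b_k+c\cD)(\beta_k+c\cD)^2\le8\cP_k+C_Jc^3\delta\cD^2\qquad(c\ge1).
\end{equation}

\noindent{\bf Claim 2.} {\it For $I=k+J+3$, we have $|\log_pv_I|\le C_J\hat b$ and $|(\log_pv_I)^\perp|\le C_J\hat\beta$ on $Q_{92r_k}(z)$.}

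\medskip
Let $k\le j\le k+J+1$, $\zeta\in Q_{92r_k+4r_j}(z)$ and $p'=v_{j+1}(\zeta)$. Choose $\zeta^*\in Q_{r_j}(\zeta)$ with $D_{j+3}(\zeta^*)\le C_J\cD$. Since $Q_{6r_j}(\zeta)\subset Q_{100r_{j+3}}(\zeta^*)$, Claim 1 applies between the levels $j$ and $j+4$, with $R=4$, base point $v_{j+3}(\zeta^*)$, direction $E_{j+3}(\zeta^*)$, and $(b,\beta)=8(b_{j+3},\beta_{j+3})(\zeta^*)$. All errors in this application have length at most $C_J\cD$. By \eqref{mv},
$$W_{j+2}-W_{j+1}=16\,\kappa_{j+1}*\phi_{j+2}*G_{j+3}.$$
Integrating \eqref{rev} at the levels $j+2,j+1,j$, we obtain
\begin{align*}
|\Pi(W_{j+2}-W_{j+1})(\zeta)|&\le C\fint_{Q_{r_j}(\zeta)}|\Pi G_{j+3}|\le C\fint_{Q_{3r_j}(\zeta)}|\Pi G_j|+C_J\cD\\
&\le C\osc_{Q_{4r_j}(\zeta)}\Pi W_{j+1}+C_J\cD .
\end{align*}
We move the base point to $p'$ by \eqref{lin} and Lemma \ref{geom}. For every orthogonal projection $\Pi$ of $T_{p'}N$, this gives
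$$|\Pi\log_{p'}v_{j+2}(\zeta)|\le C\sup_{Q_{4r_j}(\zeta)}|\Pi\log_{p'}v_{j+1}|+C_J\cD .$$
Now we move the base point to $p$, and let $\Pi$ be the identity or the projection onto $E^\perp$. In both cases the error in Lemma \ref{geom} is at most $C_J\delta^2(|\Pi X|+|\Pi Y|)$, and can be absorbed. Hence
$$|\Pi\log_pv_{j+2}(\zeta)|\le C\sup_{Q_{92r_k+8r_j}(z)}|\Pi\log_pv_{j+1}|+C_J\cD .$$
For $j=k$ the supremum is at most $b_k(z)$ or $\beta_k(z)$, respectively. Claim 2 follows by induction on $j$.

\step{Step 4. Comparison of scales.} By Claim 2, Claim 1 applies with $a=k$, $I=k+J+3$, $\zeta=z$, $R=90$ and $(b,\beta)=C_J(\hat b,\hat\beta)$. From now on $W_j$ and $G_j$ refer to this choice. Let $i\in\{k+1,k+J\}$, and let $E^i(z')$ be the transport of $E$ to $v_i(z')$. Since $G_k=4^{i-k}\phi_k*\dots*\phi_{i-1}*G_i$, \eqref{lin} and the second bound in \eqref{err} give
\begin{equation}\label{transp}
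\langle F_k(z),E\rangle\le4^{i-k}S_k\cdots S_{i-1}\langle F_i,E^i\rangle(z)+C_J\hat b\hat\beta^2 .
\end{equation}
For $z'\in Q_{2r_k}(z)$, \eqref{lin} and Lemma \ref{geom} show that $b_i(z')$ and $\beta_i(z',E^i)$ are bounded by
\begin{equation}\label{child}
r_i+\osc_{Q_{100r_i}(z')}\Pi W_{i+1}+C_J\hat b^2\hat\beta,
\end{equation}
where $\Pi$ is the identity or the projection onto $E^\perp$, respectively. We put $m_\Pi=\hat b$ in the first case and $m_\Pi=\hat\beta$ in the second. In particular, \eqref{child} is at most $C_Jm_\Pi$.

\smallskip
{\it The case $i=k+1$.} At $z'$ write $F_i=\alpha E^i+Y$ with $Y\perp E^i$, and let $d=\dist(F_i,\R_+E^i)$. Consider $E'=\pm(1-|Y|^2)^{1/2}E^i+Y$, with the sign of $\alpha$. Since $|F_i|\le\frac12$, we have
$$\langle F_i,E'\rangle\ge|\alpha|+\tfrac12|Y|^2\ge\alpha+\tfrac12d^2,\qquad\beta_i(z',E')\le\beta_i(z',E^i)+b_id .$$
For small $\delta$ it follows that $\cB_i\ge\langle F_i,E^i\rangle+\frac14d^2-C_J\Lambda\hat b\hat\beta^2$. Apply $4S_k$, and note that $\gamma_k^2\le S_kd^2$ at $z$. By \eqref{transp} and \eqref{cubic}, we get at $z$
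\begin{equation}\label{one}
\gamma_k^2\le4S_k\cB_{k+1}-\cB_k+C_J\Lambda(\cP_k+\delta\cD^2).
\end{equation}

{\it The case $i=k+J$.} Let $\theta=2^{-J}$. We dilate the coordinates, together with the kernels, so that $Q_{r_k}(z)$ becomes $Q_1=Q_1(0)$. Put
$$f=4^{J+2}G_{i+2},\qquad\Psi=\phi_k*\dots*\phi_{i-1},\qquad\Phi=\Psi*\phi_i*\phi_{i+1}.$$
Iterating \eqref{rev} gives, on $Q_7$,
$$\Phi*|\Pi f|\le|\Pi G_k|+C_J\big(\gamma_k+\cD+\hat b^2\hat\beta\big).$$
For small $\delta$, \eqref{lin} and the definitions of $b_k,\beta_k$ give $|\Pi W_{k+1}|\le2m_\Pi$ on $Q_{10}$. So $|\Pi G_k|\le Cm_\Pi$ on $Q_7$. We first integrate the last display over $Q_7$. We then evaluate it at the origin and use \eqref{opt}. The results are
\begin{equation}\label{flux}
\int_{Q_5}|\Pi f|\le Cm_\Pi+C_J\cD,\qquad\int\Phi(-z'')|f^\perp(z'')|\,dz''\le C_J(\cD+\Lambda\hat b^2\hat\beta).
\end{equation}

By \eqref{mv},
$$W_{i+1}=W_k+\sum_{j=k}^i4^{k-j}\,\kappa_j*\phi_{j+1}*\dots*\phi_{i+1}*f .$$
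The $j$-th kernel in this sum is supported in $Q_{2^{k-j}}$, and has $\varrho$-Lipschitz constant at most $C2^{(j-k)(n+1)}$. The function $\Pi W_k$ is $Cm_\Pi$-Lipschitz on $Q_4$, and $r_i\le\theta m_\Pi$. Hence, for small $\delta$ and $z'\in Q_2$, the quantity \eqref{child} is at most
\begin{equation}\label{pot}
C\theta m_\Pi+C\theta\int_{Q_5}\frac{|\Pi f(z'')|}{(\theta+\varrho(z',z''))^{n+1}}\,dz'' .
\end{equation}
Since $\varrho^{-n-1}$ is locally integrable, \eqref{flux} yields
\begin{equation}\label{bdec}
\int_{Q_2}b_i\le C\theta\hat b+C_J\cD .
\end{equation}
Next apply \eqref{edge} to the points $-z'-\xi$ and $-z''-\xi-\xi'$. Average in $\xi$ against $\phi_{k+1}*\dots*\phi_{i-1}$, and in $\xi'$ against $\phi_i*\phi_{i+1}$. This gives $\Psi(-z')\le C(\theta+\varrho(z',z''))^{2n+2}+C_J\Phi(-z'')$, and so
$$\frac{\Psi(-z')^{1/2}}{(\theta+\varrho(z',z''))^{n+1}}\le C+C_J\Phi(-z'').$$
Insert this in \eqref{pot}, and use $\Psi\le C$ and both bounds in \eqref{flux}. If $\delta$ is small in terms of $J$ and $\Lambda$, we obtain
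\begin{equation}\label{betadec}
\Psi(-z')^{1/2}\beta_i(z',E^i)\le C\theta\hat\beta+C_J\cD\qquad(z'\in Q_2).
\end{equation}
By (S3), the kernel of $S_k\cdots S_{i-1}$ at $z$ differs from $\Psi(-\,\cdot)$ by at most $C_J\delta^2$. Thus \eqref{bdec}, \eqref{betadec} and \eqref{cubic} give
$$4^JS_k\cdots S_{i-1}\big[b_i\beta_i(\cdot,E^i)^2\big](z)\le C\theta(\hat b+C_J\cD)(\hat\beta+C_J\cD)^2\le C\theta\cP_k+C_J\delta\cD^2 .$$
We have $\langle F_i,E^i\rangle\le\cB_i+\Lambda b_i\beta_i(\cdot,E^i)^2$, while $\langle F_k,E\rangle=\cB_k+\Lambda\cP_k$ at $z$. So \eqref{transp} becomes
$$\cB_k+\Lambda\cP_k\le4^JS_k\cdots S_{k+J-1}\cB_{k+J}+(C\theta\Lambda+C_J)\cP_k+C_J\Lambda\delta\cD^2 .$$

We now fix $J$ so that $C\theta\le\frac12$, and then $\Lambda=2C_J+2$. From here on $C$ may depend on them. Add a large multiple $C_2$ of the last inequality to \eqref{one}. We arrive at
\begin{equation}\label{bell}
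\begin{split}
\cP_k+\gamma_k^2\le{}&C_2\big(4^JS_k\cdots S_{k+J-1}\cB_{k+J}-\cB_k\big)+\big(4S_k\cB_{k+1}-\cB_k\big)\\
&+C\delta\cD_k^2+C\one_{\{\omega_k>\delta\}} .
\end{split}
\end{equation}
This holds at every point for $k\le K-J-6$. Indeed, at a pair that is not good it holds because all the terms are bounded. The constants do not depend on $\delta$.

\step{Step 5. The finest scales.} This is the only step that uses the equation. Let $r=r_{k_0}$ and $U'=Q_{40r}(z_0)$. We claim that, for $j=K-l$ with $1\le l\le J+6$,
\begin{equation}\label{fine}
4^j\int_{U'}(|F_j|+b_j^3)\to0\qquad\text{as }K\to\infty .
\end{equation}
If $(j,z)$ is not good, then $|F_j|+b_j^3\le C_\delta\omega_j^3$ at $z$. Suppose that it is good. Let $p=v_j(z)$ and $b=C(\omega_j(z)+r_j)$, and let $\Pi_p$ be the orthogonal projection of $\R^\ell$ onto $T_pN$. We have $\log_pq=\Pi_p(q-p)+O(|q-p|^3)$. On $Q_{10r_j}(z)$, the vector $v_K-h_K$ is $O(b^2)$ and normal to $N$ at $v_K$. Hence $\log_pv_K=\Pi_p(h_K-p)+O(b^3)$ there. Claim 1 with $\beta=b$, together with (S3), now gives
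$$F_j(z)=r_j^2\,\Pi_p\big(\phi_j*\dots*\phi_K*Lu\big)(z)+O(b^3).$$
Since $Lu$ is normal to $N$ at $u$, we have $|\Pi_pLu|\le C|u-p||\nabla u|^2$. Let
$$s_j(z')^2=\fint_{Q_{800r_j}(z')}|u-u(z')|^2 .$$
For $z'\in Q_{400r_j}(z)$, both $\omega_j(z)$ and $|u(z')-v_j(z)|$ are at most $Cs_j(z')$. By \eqref{poin}, in both cases we get
$$4^j(|F_j|+b_j^3)(z)\le C_\delta\fint_{Q_{400r_j}(z)}s_j|\nabla u|^2+Cr_j .$$
The functions $s_j$ are uniformly bounded and tend to zero a.e. So \eqref{fine} follows from Fubini's theorem and dominated convergence.

\step{Step 6. Summation.} Let $k_1=k_0+2$. Take a $C/r$-Lipschitz function $\chi$ with $\one_{Q_{2r}(z_0)}\le\chi\le\one_{Q_{3r}(z_0)}$, and define $\eta_{k_1}=\chi^3$ and $\eta_{k+1}=S_k^*\eta_k$. These functions take values in $[0,1]$ and are supported in $U=Q_{4r}(z_0)$. By (S2), their cube roots are $C/r$-Lipschitz. For $l>k$, the value $\eta_l(z')$ is an average of $\eta_k$ over $Q_{r_k}(z')$. Hence
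$$\eta_k(z)\le C\eta_l(z')+C8^{k_0-k}\qquad\text{if }l\ge k,\ z'\in Q_{100r_k}(z).$$
For $l\ge k_1$, Fubini's theorem gives $\int_{U'}\omega_l^2\le C|U|\omega_{k_0}(z_0)^2$. By \eqref{basic}, it follows that
$$\int\eta_k\cD_k^2\le C\sum_{l=k}^{k+J+4}\int\eta_lD_l^2+C8^{k_0-k}|U|\mathcal E .$$

Multiply \eqref{bell} by $4^{k-k_0}\eta_k$, integrate, and sum over $k_1\le k\le K-J-6$. With $\mu_k=4^{k-k_0}\int\eta_k\cB_k$, the two differences in \eqref{bell} become $\mu_{k+J}-\mu_k$ and $\mu_{k+1}-\mu_k$, and they telescope. Since $D_l^2\le C(\cP_l+\gamma_l^2)$, the terms $D_l^2$ with $l\le K-J-6$ are absorbed by the left side once $\delta$ is small. This fixes $\delta_0$. For the remaining indices we use $\cB_l\le|F_l|$ and $D_l^2\le C(S_l|F_{l+1}|+b_l^3)$. By \eqref{fine}, their contribution is at most $o(1)$ as $K\to\infty$. Thus
$$\mu_{k_1}+C_2\sum_{k=k_1}^{k_1+J-1}\mu_k\le C|U|\mathcal E+o(1).$$
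By \eqref{basic}, this implies $\fint_{Q_{2r}(z_0)}|F_{k_1}|\le C\mathcal E+o(1)$.

At an admissible pair, \eqref{close} gives $X=h_{j+1}-v_j(z)+O(\omega_j(z)^2)$ in Step 2. So $r_j^2|Lh_j|\le|F_j|+C\omega_j^2$ there. At the other pairs with $j<K$ this inequality is trivial. Letting $K\to\infty$, we get
$$r^2\fint_{Q_{2r}(z_0)}|LH_{k_0+2}|\le C\mathcal E .$$
By (S3), $|LH_j|\le S_j|LH_{j+1}|+C$. Hence $r^2|LH_{k_0+1}|\le C\mathcal E$ on $Q_r(z_0)$, and then $r^2|LH_{k_0}|(z_0)\le C\mathcal E$. Finally, in normal coordinates at $z_0$, \eqref{mv} gives
$$(H_{k_0+1}-H_{k_0})(z_0)=r^2\,\kappa_{k_0}*L_0H_{k_0+1}(z_0).$$
Since $|(L-L_0)H_{k_0+1}|\le C$ on $Q_r(z_0)$, the lemma follows. \qed

We next convert Lemma \ref{key} into estimates for the oscillation of $u$.

\begin{lemma}\label{decay}
There is $\delta_2=\delta_2(n,N)\in(0,\delta_0]$ with the following property. Let $0<\delta\le\delta_2$, $r=r_k\le\delta_0$ and $Q_{2r}(z)\Subset\Omega$. Put
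$$\nu=\nu_k(z)=\sum_{j\ge k}4^{j-k}\fint_{Q_r(z)}\one_{\{\omega_j>\delta\}},\qquad\mathcal R=\delta\,\omega(z,r)+\nu^{1/2}+r .$$
Then, with constants independent of $\delta$,
\begin{align}
\omega(z,\theta r)&\le C\theta\,\omega(z,r)+C_\theta\mathcal R\qquad(0<\theta\le\tfrac14),\label{A}\\
\omega(z,r/4)&\le C\sigma(z,r)+C\mathcal R.\label{B}
\end{align}
\end{lemma}
\pf Write $\omega=\omega(z,r)$ and $\nu'=\nu^{1/2}+r$. Take a $C/r$-Lipschitz function $\chi$ with $\one_{Q_{r/4}(z)}\le\chi\le\one_{Q_{r/2}(z)}$, and put $\|w\|^2=\fint_{Q_r(z)}\chi^2|w|^2$. We consider indices $j\ge k+12$, for which $500r_j<r/8$. By \eqref{poin}, the number
$$a=\sup_{j\ge k+12}2^{(j-k)/2}\|\omega_j\|$$
is finite. Let $\xi_j=r_j^2|LH_j|+|H_{j+1}-H_j|$, and let $\mathcal N_j$ denote the sum in \eqref{E} at level $j$. Since $\xi_j$ is bounded, Lemma \ref{key} gives
$$\xi_j\le C\big(\delta\omega_j+\one_{\{\omega_j>\delta\}}+r_j+\mathcal N_j^{1/2}\big).$$
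By Fubini's theorem, $\|\mathcal N_j^{1/2}\|^2\le C4^{k-j}\nu$. Therefore
\begin{equation}\label{uH}
\|u-H_j\|+r_j^2\|LH_j\|\le2\sum_{i\ge j}\|\xi_i\|\le C2^{(k-j)/2}(\delta a+\nu').
\end{equation}
The function $H_j$ is $C\omega_j(z')/r_j$-Lipschitz on $Q_{200r_j}(z')$. So for $l\ge1$,
$$\omega_{j+l}(z')\le\Big(\fint_{Q_{400r_{j+l}}(z')}|u-H_j|^2\Big)^{1/2}+C2^{-l}\omega_j(z').$$
On this cylinder $\chi$ varies by at most $C2^{k-j}$. By (S1), $\fint_{Q_{3r/4}(z)}|u-H_j|^2\le C\omega^2$. Thus
$$\|\omega_{j+l}\|\le C\|u-H_j\|+C2^{k-j}\omega+C2^{-l}\|\omega_j\| .$$
Also $\|\omega_j\|\le C\omega$ for every $j\ge k+12$. Together with \eqref{uH}, these bounds give
$$a\le C(2^{-l/2}+2^{l/2}\delta)a+C_l(\omega+\nu').$$
Choose $l$ large and then $\delta_2$ small. We get $a\le C(\omega+\nu')$.

By \eqref{uH}, the function $H=H_{k+12}$ satisfies $\|u-H\|+r^2\|LH\|\le C\mathcal R$. It is $C\omega/r$-Lipschitz on $Q_{r/4}(z)$, which proves \eqref{A}. By (S1), subtracting a function of time from $u$ does not change $\nabla H$. Hence $r|\nabla H|+r^2|\Delta_gH|\le C\sigma(z,r)$ on $Q_{r/4}(z)$. Since $\partial_tH=LH+\Delta_gH$, the Poincar\'e inequality gives \eqref{B}. \qed

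\noindent{\bf Proof of Theorem \ref{reg}.} Fix a dyadic $\theta$ and then $\delta\le\delta_2$ so that the total coefficient of $\omega(z,r)$ is at most $\frac12$ in \eqref{A}, and at most $\frac1{64}$ in \eqref{B}.

\step{Step 1. Each point of $\Omega$ has a neighborhood on which $\omega_j\le\delta$ for all large $j$.} Under (a) this is immediate, since $u$ is bounded and so $\omega_j^2\le C\epsilon$. Assume (b). Then $\sigma\le\epsilon$ on small cylinders, and
$$\omega_j(z)^2\le C\epsilon+Cr_j^4\fint_{Q_{400r_j}(z)}|\partial_tu|^2 .$$
Let $Q_{2\rho}(z_0)\Subset\Omega$, and consider the open sets $\Sigma_j=\{\omega_j>\delta/5\}$. For small $\epsilon$, Chebyshev's inequality gives
\begin{equation}\label{count}
\sup_{j\ge0}16^j|\Sigma_j\cap Q_\rho(z_0)|<\infty .
\end{equation}

\noindent{\bf Claim.} {\it Let $\lambda\ge1$. If $\epsilon$ is small in terms of $n,N,\lambda$, and $k$ is large, then}
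\begin{equation}\label{prolif}
\sum_{j>k}8^{j-k}\fint_{Q_{1600r_k}(z)}\one_{\Sigma_j}\ge\lambda\qquad\text{for all }z\in\Sigma_k\cap Q_\rho(z_0).
\end{equation}

Suppose that \eqref{prolif} fails at $z=(x,t)$. We choose integers $2\le J_1<J_2<J_3$ in this order, with $J_2-J_1$ even, and afterwards $\epsilon$ and $k$. Let $c(s)=u_{B_{1600r_k}(x)}(s)$. On each cylinder in $Q_{1600r_k}(z)$ of radius at least $r_{k+J_3}$, the mean of $|u-c|^2$ is at most $C_{J_3}\epsilon\le(\delta/20)^2$.

Assume that $\omega_j(z')>\delta$ for some $z'=(x',t')\in Q_{800r_k}(z)$ and $k+J_1\le j\le k+J_3$. Then the $L^2$ mean oscillation of $c$ over the time interval of $Q_{400r_j}(z')$ exceeds $\delta/2$. It therefore exceeds $\delta/4$ over any interval that contains this one and is four times as long. So every $(x'',t'')\in Q_{900r_k}(z)$ with $|t''-t'|<r_j^2$ lies in $\Sigma_{j-1}$. The sum in \eqref{prolif} is then at least $2^{J_1}/C$. We choose $J_1$ so large that this is impossible.

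Consequently, for $z'\in Q_{700r_k}(z)$ and $k+J_1\le j\le k+J_2$, only levels beyond $k+J_3$ contribute to $\nu_j(z')$. Hence $\nu_j(z')\le C_{J_2}2^{-J_3}\lambda$. If $J_3$ is large and $\epsilon,r_k$ are small, \eqref{B} gives
$$\omega(z',r_{j+2})\le\tfrac1{64}\,\omega(z',r_j)+8^{-J_2}.$$
By iteration, $\omega(z',r_{k+J_2})\le C8^{J_1-J_2}$. Any two points of $Q_{400r_k}(z)$ are joined within it by $C4^{J_2}$ steps of $\varrho$-length at most $r_{k+J_2}/2$. Comparing the means of $u$ along such a chain, we get $\omega_k(z)\le C8^{J_1}2^{-J_2}$. For large $J_2$ this contradicts $z\in\Sigma_k$. The Claim is proved.

\smallskip
Put $U_k=Q_{\rho-3200r_k}(z_0)$. If $z\in U_k$ and $j>k$, then $Q_{1600r_k}(z)\subset U_j$. Integrating \eqref{prolif} over $\Sigma_k\cap U_k$, we find for all $k\ge k_*$, say,
$$\lambda|\Sigma_k\cap U_k|\le C_3\sum_{j>k}8^{j-k}|\Sigma_j\cap U_j|,\qquad C_3=C_3(n).$$
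The number $s=\sup_{k\ge k_*}16^k|\Sigma_k\cap U_k|$ is finite by \eqref{count}, and it satisfies $\lambda s\le C_3s$. Taking $\lambda=2C_3$, we get $s=0$. So the open sets $\Sigma_k\cap U_k$ are empty for $k\ge k_*$.

\step{Step 2. Smoothness.} By Step 1, locally $\nu_k=0$ for large $k$. So \eqref{A} reads $\omega(z,\theta r_k)\le\frac12\omega(z,r_k)+Cr_k$. By Campanato's criterion, $u$ is locally $\alpha$-H\"older continuous with respect to $\varrho$ for some $\alpha>0$.

The rest is classical; see \cite{HW2}. On a small cylinder we have $L|u-c|^2\le-|\nabla u|^2$, where $c$ is a value of $u$ there. Hence $\int_{Q_r}|Lu|=O(r^{n+2\alpha})$ locally uniformly. The estimates for heat potentials then give H\"older continuity with exponent $2\alpha$ if $2\alpha<1$, and local boundedness of $\nabla u$ if $2\alpha>1$. After decreasing $\alpha$ slightly if necessary, we reach the second case in finitely many steps. Linear theory then gives $u\in C^\infty(\Omega)$.

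\step{Step 3. The gradient estimate.} We use Schoen's point selection argument \cite{Sc}. Let $z_1$ maximize $(r-\varrho(\cdot,z))|\nabla u|$ on the closure of $P_r(z)$. We may assume that the maximum is positive. Put
$$d=r-\varrho(z_1,z),\qquad m=|\nabla u|(z_1),\qquad s=\min\{d/2,1/m\}.$$
On $P_s(z_1)$ we have $|\nabla u|\le2m$ and $|Lu|\le Cm/s$. By interior estimates, the $C^{1/2}$ seminorm of $\nabla u$ on $P_{s/2}(z_1)$ is at most $Cms^{-1/2}$. So, for a small fixed $\tau$, the spatial mean oscillation of $u$ on $P_{\tau s}(z_1)$ is at least $sm/C$. Under either (a) or (b), it is at most $2\epsilon$. Hence $sm\le C\epsilon<1$. This forces $s=d/2$, and so $r|\nabla u|(z)\le dm\le C\epsilon$. \qed

\section{Proof of Theorem \ref{main} and Corollaries \ref{morrey} and \ref{struwe}}

\noindent{\bf Proof of Theorem \ref{main}.} If $\partial M\ne\emptyset$, we regard $M$ as a domain in a closed manifold. Hypothesis (ii) is invariant under parabolic scaling, up to a change of $R_0$. So we may normalize the metric as in \S2 and assume $R_0\le1$. By Theorem \ref{reg}(b), $u_1$ and $u_2$ are smooth in the interior, and
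\begin{equation}\label{g2}
|\nabla u_i|(x,t)\le C\epsilon_0\big(R_0^{-1}+d(x,\partial M)^{-1}+t^{-1/2}\big).
\end{equation}
The middle term is absent if $\partial M=\emptyset$.

We now argue as in \cite[\S3]{HW}. The difference $w=u_1-u_2$ is bounded, belongs to $L^2_tH^1_0$ on finite time intervals, and satisfies $\partial_tw\in L^2$ and $w(0)=0$. Let $y(t)=\int_M|w|^2$. Testing the difference of the equations with $w$ gives
$$y'+\int_M|\nabla w|^2\le C\int_M(|\nabla u_1|^2+|\nabla u_2|^2)|w|^2 .$$
The one-dimensional Hardy inequality along normal geodesics in a thin collar of $\partial M$ gives
$$\int_M\frac{|w|^2}{d(x,\partial M)^2}\le16\int_M|\nabla w|^2+C_M\int_M|w|^2 .$$
If $\epsilon_0(n,N)$ is small, \eqref{g2} therefore implies $y'\le(C'+\frac1{2t})y$, with $C'$ depending on $M$ and $R_0$. Hence $e^{-C't}t^{-1/2}y(t)$ is nonincreasing. It tends to zero as $t\downarrow0$, because $y(t)\le t\int_0^t\int_M|\partial_tw|^2$. Thus $w\equiv0$. \qed

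\noindent{\bf Proof of Corollary \ref{morrey}.} If $R\le R_0$ is small in terms of $(M,g)$, the Poincar\'e and H\"older inequalities give $[u_i]_R\le C(n)\|\nabla u_i\|_{M^{p,p}_{R_0}}$. So Theorem \ref{main} applies. \qed

\noindent{\bf Proof of Corollary \ref{struwe}.} Let $T_0=\frac12\min\{T,R^2\}$, and let $u$ be either solution. For $s,r^2\in(0,T_0)$, apply \eqref{mono} with $\bar t=s+r^2$ between the radii $r$ and $\sqrt{\bar t}$. This gives
$$r^{2-n}\int_{B_r(\bar x)}|\nabla u|^2(\cdot,s)\le C\,\bar t^{\,1-n/2}\int_{\R^n}|\nabla u_0|^2e^{-|x-\bar x|^2/4\bar t}\,dx\le C\epsilon_2^2 .$$
In the last step we covered $\R^n$ by balls of radius $\sqrt{\bar t}\le R$. Now apply Corollary \ref{morrey} with $p=2$ on $\R^n\times[0,T_0]$. \qed

\section{Appendix}

Theorem \ref{reg} appears to be new for time-independent solutions as well. It extends the BMO regularity criterion of Appolloni--Sharp \cite{AS} from homogeneous to arbitrary closed targets. We state this for a Euclidean domain, together with the corresponding extension of the convexity theorem \cite[Theorem 5.1]{HW}.

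\begin{theorem}
Let $\Omega\subset\R^n$ be a bounded smooth domain, and let $u\in H^1(\Omega,N)$ be weakly harmonic. Suppose that $\fint_B|u-u_B|\le\epsilon$ for all balls $B\Subset\Omega$.\\
(i) If $\epsilon\le\epsilon_0(n,N)$, then $u$ is smooth and $|\nabla u|(x)\le C\epsilon/d(x,\partial\Omega)$.\\
(ii) If $\epsilon$ is small in terms of $\Omega$ and $N$, then every $v\in H^1(\Omega,N)$ with the same trace as $u$ satisfies
$$\int_\Omega|\nabla v|^2\ge\int_\Omega|\nabla u|^2+\frac12\int_\Omega|\nabla(v-u)|^2 .$$
In particular, two such harmonic maps with the same trace coincide.
\end{theorem}
\pf Part (i) is Theorem \ref{reg}(a) on $\Omega\times\R$, after scaling. For (ii) we follow \cite{HW}. Testing the equation with $v-u$ gives
$$\int_\Omega\big(|\nabla v|^2-|\nabla u|^2-|\nabla(v-u)|^2\big)=2\int_\Omega\langle A(u)(\nabla u,\nabla u),v-u\rangle .$$
The component of $v-u$ normal at $u$ is $O(|v-u|^2)$. By (i) and the Hardy inequality, the right side is at most $C_\Omega\epsilon^2\int_\Omega|\nabla(v-u)|^2$ in absolute value. \qed

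\end{document}
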